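\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sg}{\mathcal{S}}
\newcommand{\p}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\title[Interpolation with derivatives in de Branges spaces]{A necessary and sufficient condition for interpolation formulas with derivatives in de Branges spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

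\begin{document}

\begin{abstract}
For every integer $\nu\ge2$ and every $1<p<\infty$ we determine the Hermite-Biehler functions $E=A-iB$ without real zeros for which each element of $\HH^p(E^\nu)$ is the sum, in norm, of its Hermite interpolation series at the zeros of $B$. The criterion involves only these zeros and the first two derivatives of the phase at them. A special case confirms a conjecture of Gon\c{c}alves and Littmann.
\end{abstract}

\maketitle

\section{Introduction}

An entire function of exponential type at most $1$ that is square integrable on $\R$ can be rebuilt from its values on $\pi\Z$. For functions of type at most $2$ the same nodes suffice if the derivative is sampled too, by Vaaler's formula \cite[Theorem 9]{V}
\[
F(z)=\sin^2z\sum_{n\in\Z}\left(\frac{F(\pi n)}{(z-\pi n)^2}+\frac{F'(\pi n)}{z-\pi n}\right).
\]
This article determines the de Branges spaces in which such formulas converge in norm.

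Let $E=A-iB$ be a Hermite-Biehler function without real zeros, let $\p$ be its phase, and let $\T$ be the zero set of $B$ (see Section \ref{dB} for definitions). Fix an integer $\nu\ge2$. For entire $F$ and $t\in\T$, let $\Pi_tF$ be $B^\nu$ times the principal part of $F/B^\nu$ at $t$. It depends linearly on $F(t),\dots,F^{(\nu-1)}(t)$, and the formula in question is
\begin{equation}\label{series}
F(z)=\sum_{t\in\T}\Pi_tF(z)=\sum_{t\in\T}\sum_{j=0}^{\nu-1}F^{(j)}(t)\,G_{\nu,j}(z,t).
\end{equation}
Closely tied to it is the sampling relation
\begin{equation}\label{sampling}
\|F/E^\nu\|_p^p\simeq\sum_{t\in\T}\sum_{j=0}^{\nu-1}\frac{|F^{(j)}(t)|^p}{\p'(t)|E(t)|^{\nu p}},\qquad F\in\HH^p(E^\nu).
\end{equation}
Here $f\lesssim g$ means $f\le Cg$, where $C$ may depend on $E$, $\nu$ and the exponents, and $f\simeq g$ means $f\lesssim g\lesssim f$. Extending work of Gon\c{c}alves \cite{Gon} on $\nu=2$, Gon\c{c}alves and Littmann proved the following.

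\medskip
\noindent{\bf Theorem A} (\cite[Theorem 2]{GL}). {\it Suppose that $E'/E\in H^\infty(\C^+)$ and $\inf_\T\p'>0$. Then \eqref{series} holds in norm for every $F\in\HH^2(E^\nu)$, and \eqref{sampling} holds for $p=2$.}
\medskip

For $p\ne2$ they obtained locally uniform convergence and conjectured convergence in norm \cite[Section 6]{GL}. They later treated $1<p<\infty$ for $\nu=2$, assuming also that $\p'\simeq1$ on the whole line \cite[Section 3]{GL2}. Our results are the following.

\begin{enumerate}
\item Theorem \ref{main} gives an explicit necessary and sufficient condition for \eqref{series} to hold in $\HH^p(E^\nu)$, for all $\nu\ge2$ and $1<p<\infty$. Nothing is assumed about $E'/E$, the size of $\p'$, or the spacing of the nodes.
\item Apart from the obvious obstruction $B\in\HH^2(E)$, the formula can fail only if its terms are unbounded for some $F$. Otherwise it converges unconditionally, and the norm is equivalent to an explicit $\ell^p$-norm of the data.
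\item Theorem \ref{second} describes all $E$ for which \eqref{sampling} holds. Theorem A and the conjecture, for $1<p<\infty$, follow as special cases.
\item The answer depends on both $\nu$ and $p$. For each $\theta\ge3$ there is an $E$ for which \eqref{series} holds in $\HH^p(E^\nu)$ exactly when $\nu\max\{p,p'\}\le\theta$, where $p'=p/(p-1)$.
\end{enumerate}

The endpoint $p=1$ must be left out even for $E(z)=e^{-iz}$: the function $F(z)=\sin^\nu z/(z(z-\pi))$ is integrable, and $\Pi_0F$ is not.

Passing between upper and lower sampling inequalities by duality is a classical device, used in this setting in \cite{GL2}. The stopping time in Section \ref{upper} adapts Lerner's proof of sparse domination \cite{Le} and its version for commutators \cite{LOR}. The numbers $c_t$ below are essentially the values of the discrete Hilbert transform of a Clark measure, which also appear in Bessonov's description of one-component inner functions \cite{Be}.

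\section{Results}

\subsection{De Branges spaces}\label{dB}
We refer to \cite{dB} and \cite[Section 2]{GL2} for the facts collected here. Write $F^*(z)=\ov{F(\ov z)}$. An entire function $E$ is a Hermite-Biehler function if $|E^*|<|E|$ in the upper half-plane $\C^+$. \emph{Throughout, $E$ is such a function and has no real zeros.} We write $E=A-iB$ with $A$ and $B$ real entire, and $E=|E|e^{-i\p}$ on $\R$ with $\p$ continuous. Then $\p'=\re(iE'/E)>0$, and $B$ has simple zeros, which form the set $\T=\p^{-1}(\pi\Z)$.

The space $\HH^p(E)$ consists of the entire $F$ for which $F/E$ and $F^*/E$ lie in the Hardy space $H^p=H^p(\C^+)$. Its norm is $\|F/E\|_p$. The function $\Theta=E^*/E$ is inner, and $F\mapsto F/E^n$ maps $\HH^p(E^n)$ isometrically onto the model space
\[
K_n^p=H^p\cap\Theta^n\ov{H^p}.
\]
If $P_+$ is the Riesz projection, then $P_+-\Theta^nP_+\ov\Theta^n$ projects $L^p$ boundedly onto $K^p_n$ for $1<p<\infty$. Hence $K_n^{p'}$ is isomorphic to the dual of $K_n^p$.

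The function $m=A/B$ equals $\cot\p$ on $\R$. Near $t\in\T$ we have $m(z)=\mu_t/(z-t)+c_t+O(z-t)$, where
\[
\mu_t=\frac1{\p'(t)},\qquad c_t=-\frac{\p''(t)}{2\p'(t)^2}.
\]
The functions $B(z)/(z-t)$ are orthogonal in $\HH^2(E)$, with squared norms $\pi/\mu_t$. The condition $B\notin\HH^2(E)$ is equivalent to $m(iy)=o(y)$ as $y\to\infty$, and in that case
\begin{equation}\label{herglotz}
m(z)=\re m(i)+\sum_{t\in\T}\mu_t\Big(\frac1{z-t}+\frac t{1+t^2}\Big),\qquad\sum_{t\in\T}\frac{\mu_t}{1+t^2}<\infty.
\end{equation}
If instead $B\in\HH^2(E)$, then $B/E\in H^2\cap H^\infty$ and $B^\nu\in\HH^p(E^\nu)$. Both \eqref{series} and \eqref{sampling} then fail for $F=B^\nu$.

\subsection{Main Results}
Put
\[
u_t=|c_t-i|,\qquad\ell_t(z)=\frac{\mu_t}{z-t}+c_t-i,
\]
and consider for $r\ge2$ the condition
\[
\sup_{t\in\T}\ \sum_{s\in\T\setminus\{t\}}\frac{\mu_s\,\mu_t^{r-1}}{|s-t|^r}\Big(\frac{u_s}{u_t}\Big)^{r-2}|\ell_t(s)|^{(\nu-2)r}<\infty.\tag{$C_r$}
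\]

\begin{theorem}\label{main}
Let $\nu\ge2$, $1<p<\infty$ and $B\notin\HH^2(E)$. The following statements are equivalent:
\begin{enumerate}
\item For each $F\in\HH^p(E^\nu)$ the terms $\Pi_tF$ are bounded in norm;
\item For each $F\in\HH^p(E^\nu)$ the series $\sum_t\Pi_tF$ converges unconditionally to $F$ in norm;
\item For $F\in\HH^p(E^\nu)$ and $f=F/E^\nu$,
\begin{equation}\label{norm}
\|f\|_p^p\simeq\sum_{t\in\T}\mu_tu_t^{p-2}\sum_{j=0}^{\nu-1}\bigg|\sum_{k=0}^j\binom jk\frac{c_t^{j-k}\mu_t^k}{k!}f^{(k)}(t)\bigg|^p;
\end{equation}
\item Condition $(C_r)$ holds for $r=2$ and for $r=\max\{p,p'\}$.
\end{enumerate}
When they hold, any data for which the right side of \eqref{norm} is finite come from exactly one $F\in\HH^p(E^\nu)$.
\end{theorem}

Norm convergence in any one order implies (1), so it is also equivalent to (4).

\begin{theorem}\label{second}
Let $\nu\ge2$ and $1<p<\infty$. Relation \eqref{sampling} holds if and only if $B\notin\HH^2(E)$, the set $\T$ is uniformly separated, $\p'\simeq1$ on $\T$, and the following functions are bounded on $\T$:
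\begin{enumerate}
\item $\p''$ and $E^{(k)}/E$ for $1\le k\le\nu-1$, if $(\nu,p)\ne(2,2)$;
\item $\p''/\p'+4A'/A$, if $\nu=p=2$.
\end{enumerate}
In this case the double series in \eqref{series} converges unconditionally to $F$ in $\HH^p(E^\nu)$.
\end{theorem}

\subsection{Applications}
We begin with the conjecture from \cite{GL}.

\begin{corollary}
If $E'/E\in H^\infty$ and $\inf_\T\p'>0$, then \eqref{sampling} holds and \eqref{series} converges unconditionally in $\HH^p(E^\nu)$, for all $\nu\ge2$ and $1<p<\infty$.
\end{corollary}

\begin{proof}
Since $\p'$ is bounded, $\T$ is separated. It is shown in \cite[Section 4]{GL} that if $E'/E\in H^\infty$, then $B\notin\HH^2(E)$, the function $E$ has exponential type, and its zeros satisfy $\im\zeta_n\le-\eta$ for some $\eta>0$. For real $x$ we have $\p'(x)\ge\sum_n|\im\zeta_n|\,|x-\zeta_n|^{-2}$. Hadamard's factorization therefore gives, for $k\ge1$,
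\[
|(E'/E)^{(k)}(x)|\le k!\sum_n|x-\zeta_n|^{-k-1}\le k!\,\eta^{-k}\p'(x).
\]
So $\p''$ and all $E^{(k)}/E$ are bounded on $\R$, and Theorem \ref{second} applies.
\end{proof}

For the analogue of Vaaler's formula in $\HH^2(E^2)$, the criterion is a bound for the Schwarzian derivative $S\p=\p'''/\p'-\frac32(\p''/\p')^2$.

\begin{corollary}
Formula \eqref{series} holds in norm for all $F\in\HH^2(E^2)$ if and only if $B\notin\HH^2(E)$ and $\sup_{t\in\T}S\p(t)/\p'(t)^2<\infty$.
\end{corollary}

\begin{proof}
Comparing the coefficients of $z-t$ in \eqref{herglotz} and in $\cot\p(z)$ gives
\[
\sum_{s\ne t}\frac{\mu_s\mu_t}{(s-t)^2}=\frac13+\frac{S\p(t)}{6\p'(t)^2}.\qedhere
\]
\end{proof}

The next statement allows $\p'$ to tend to $0$ or to $\infty$. Its spacing condition is the one in the weighted Hilbert inequality of Montgomery and Vaughan \cite{MV}.

\begin{corollary}
Let $B\notin\HH^2(E)$. Suppose that $|c_t|\lesssim1$ and $\mu_t\lesssim\dist(t,\T\setminus\{t\})$, as is the case when $1/\p'$ is Lipschitz on $\R$. Then the statements of Theorem \ref{main} hold for all $\nu\ge2$ and $1<p<\infty$, and
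\[
\|F/E^\nu\|_p^p\simeq\sum_{t\in\T}\sum_{j=0}^{\nu-1}\frac{|(F/E^\nu)^{(j)}(t)|^p}{\p'(t)^{jp+1}}.
\]
\end{corollary}

\begin{proof}
Here $u_t\simeq|\ell_t(s)|\simeq1$. Let $\delta_s=\dist(s,\T\setminus\{s\})$. The intervals $|x-s|<\delta_s/2$ are disjoint, so comparison with an integral gives $\sum_{s\ne t}\mu_s|s-t|^{-r}\lesssim\delta_t^{1-r}\lesssim\mu_t^{1-r}$.
\end{proof}

We finish with the example announced in the introduction. Let $\theta\ge3$, $d_n=2^{-n}$ and
\[
m(z)=\pi\cot\pi z+\sum_{n\ge1}\frac{d_n^{\theta-2}}{z-n-d_n}.
\]
Take a real entire $B$ with simple zeros exactly at the poles of $m$, and let $E=(m-i)B$. Then $u_t\simeq1$ for $t\in\Z$, while $u_t\simeq|\ell_t(s)|\simeq1/d_n$ for $t=n+d_n$. The terms of $(C_r)$ with $(t,s)=(n,n+d_n)$ and $(t,s)=(n+d_n,n)$ are comparable to $d_n^{\theta-\nu r}$ and $d_n^{\theta(r-1)-\nu r}$, respectively. If $\theta\ge\nu r$, all other terms are $O(|s-t|^{-r})$ and have $|s-t|\ge\frac12$. Hence statement (4) holds exactly when $\nu\max\{p,p'\}\le\theta$.

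\section{Preliminaries on $\HH^p(E^\nu)$}

From now on $B\notin\HH^2(E)$, and $s,t$ denote points of $\T$. For $z\in\C^+$ we write $y=\im z$, denote the Poisson measure at $z$ by $P_z$, and set
\[
\beta=\frac BE=\frac1{m-i}=\frac i2(1-\Theta),\qquad u=\frac1{|\beta|},\qquad D=-\im m,\qquad\gamma=Du^{\nu-2}.
\]
By \eqref{herglotz}, $D=\sum_tD_t$ with $D_t(z)=\mu_ty/|z-t|^2$. Moreover
\[
u\ge1+D,\qquad1-|\Theta|^2=4Du^{-2},\qquad|\beta'|\le Du^{-2}/y.
\]

We use two classical facts repeatedly (see \cite{Ga}).

\emph{Harnack's inequality.} If $\Phi$ is analytic in $\C^+$ with $\im\Phi\ge0$, and $z,z'$ are at bounded hyperbolic distance, then $|\Phi(z)-\Phi(z')|\lesssim\im\Phi(z)$. In particular each of $|\Phi|$, $u$, $D$ and $\gamma$ has comparable values at $z$ and $z'$.

\emph{Carleson's theorem.} If $\sigma$ is a Carleson measure, meaning that $\sigma(I\times(0,|I|])\lesssim|I|$ for all intervals $I$, then $\int|f|^qd\sigma\lesssim\|f\|_q^q$ for $f\in H^q$ and $1\le q<\infty$.

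\begin{lemma}\label{loewner}
For $a>1$ and $z\in\C^+$ we have $\int|\beta|^a\,dP_z\simeq u(z)^{-a}+D(z)u(z)^{-2}$.
\end{lemma}

\begin{proof}
By L\"owner's lemma, the inner function $\Theta$ carries $P_z$ to the harmonic measure of the unit disk at $\alpha=\Theta(z)$. So the integral is a constant multiple of
\[
\int_{|\zeta|=1}|1-\zeta|^a\,\frac{1-|\alpha|^2}{|\zeta-\alpha|^2}\,|d\zeta|.
\]
This is $\lesssim|1-\alpha|^a+1-|\alpha|^2$, since $|1-\zeta|\le|1-\alpha|+|\zeta-\alpha|$ and $a>1$. The reverse bound follows from Jensen's inequality and $|\zeta-\alpha|\le2$.
\end{proof}

\begin{lemma}\label{model}
Let $n\ge1$ and $1<p<\infty$.
\begin{enumerate}
\item If $f\in K_n^p$, then $\beta f\in K_{n+1}^p$ and $\|\beta f\|_p\simeq\|f\|_p$.
\item Let $R$ be a rational function with $R(\infty)=0$ whose poles lie in $\T$ and have order at most $n$. Then $\beta^nR\in K_n^p$ and
\[
\|\beta^nR\|_p\simeq\sup\Big\{\Big|\sum_t\Res_t(fR)\Big|:f\in K_n^{p'},\ \|f\|_{p'}\le1\Big\}.
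\]
\item If $F\in\HH^p(E^n)$ and $F/B^n$ is entire, then $F=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Uf=P_+(\ov\Theta f)$ for $f\in H^p$. Then $K_n^p=\ker U^n$, so $U-1$ is invertible on $K_n^p$. Item (1) follows from $U(\beta f)=\frac i2(U-1)f$.

Item (2). The definition of the space shows that $B^nR\in\HH^p(E^n)$. The map $f\mapsto\Theta^n\ov f$ is an isometry of $K_n^{p'}$ onto itself. So $\|\beta^nR\|_p$ is comparable to the supremum of $|\int(\ov\Theta-1)^nfR\,dx|$ over the unit ball of $K_n^{p'}$. Write $(\ov\Theta-1)^nf=f_++f_-$ with $f_+=(U-1)^nf$ and $f_-\in\ov{H^{p'}}$. Both parts continue analytically across $\R$. Indent the path of integration below the poles of $R$. Then $f_-R$ has integral $0$, and $f_+R$ has integral $2\pi i\sum_t\Res_t(f_+R)$. Since $f\mapsto f_+$ is an automorphism of $K_n^{p'}$, the claim follows.

Item (3). Let $S=F/B^n$. Since $u(z)\lesssim(1+|z|^2)/y$, both $S$ and $S^*$ are $O(y^{-n-1/p}(1+|z|)^{2n})$ in $\C^+$. Averaging $\log|S|$ over unit disks shows that $S$ is a polynomial. If $S\ne0$, then $\beta\in L^{np}$, and Lemma \ref{loewner} gives $\beta(iy)\to0$ and $(Du^{-2})(iy)=O(1/y)$. Hence $\beta'(iy)=O(y^{-2})$ and $\beta(iy)=O(1/y)$. This contradicts $m(iy)=o(y)$.
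\end{proof}

We attach to each node the quantities
\begin{gather*}
y_t=\frac{\mu_t}{u_t^2},\qquad w_t=t-\frac{\mu_t}{c_t+i},\qquad\rho_t=y_tu_t^\nu,\\
z_t=t+i\rho_t,\qquad I_t=[t-2\rho_t,t+2\rho_t].
\end{gather*}
They satisfy
\[
\im w_t=y_t\le|w_t-t|=y_tu_t\le\mu_t\le\rho_t,\qquad\ell_t(z)=(c_t-i)\frac{z-\ov w_t}{z-t}.
\]
For sequences we write $[a]_p=(\sum_ty_t|a_t|^p)^{1/p}$. The functions
\[
R_{t,j}(z)=y_tu_t\frac{\ell_t(z)^j}{z-t},\qquad0\le j\le\nu-1,
\]
form a basis of the principal parts at $t$ of order at most $\nu$. In the closed upper half-plane $|\ell_t|\ge1$, so there they are all dominated by
\begin{equation}\label{X}
X_t(z):=|R_{t,\nu-1}(z)|=\rho_t\frac{|z-\ov w_t|^{\nu-1}}{|z-t|^\nu}=\frac{y_t|\ell_t(z)|^\nu}{|z-\ov w_t|}.
\end{equation}
If $|z-t|\le2|w_t-t|$, then $X_t(z)\ge|R_{t,0}(z)|\ge\frac12$. Otherwise $|z-\ov w_t|\simeq|z-t|$. Thus
\begin{equation}\label{Xlow}
X_t(z)\gtrsim\min\{1,\rho_t/|z-t|\}.
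\end{equation}
The local counterpart of $\gamma$ is
\begin{equation}\label{gammat}
\gamma_t(z):=D_t(z)|\ell_t(z)|^{\nu-2}=\rho_ty\frac{|z-\ov w_t|^{\nu-2}}{|z-t|^\nu}=\frac{yX_t(z)}{|z-\ov w_t|}.
\end{equation}

Put $\tau_{s,t}=\mu_s\mu_t/(s-t)^2$. From \eqref{herglotz} we get
\begin{equation}\label{remainder}
\frac1{\beta(z)}-\ell_t(z)=\sum_{s\ne t}\frac{\mu_s(z-t)}{(z-s)(s-t)}=\sum_{s\ne t}\frac{\tau_{s,t}}{\ell_t(s)-\ell_t(z)}.
\end{equation}
Multiply by $R_{t,j}$ and use $b^j/(a-b)=a^j/(a-b)-\sum_{k=1}^ja^{k-1}b^{j-k}$. For $0\le j\le\nu-2$ this gives
\begin{equation}\label{recursion}
\beta^{-1}R_{t,j}=R_{t,j+1}+\sum_{k=1}^j\ep_{t,k}R_{t,j-k}+Z_{t,j},
\end{equation}
where
\[
\ep_{t,k}=-\sum_{s\ne t}\tau_{s,t}\,\ell_t(s)^{k-1},\qquad Z_{t,j}=\sum_{s\ne t}u_sR_{t,j}(s)R_{s,0}.
\]
The functions $\beta R_{s,0}$ are orthogonal in $L^2$ with squared norms $\pi y_s$. Hence
\begin{equation}\label{Znorm}
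\|\beta Z_{t,j}\|_2^2=\pi y_t\sum_{s\ne t}\tau_{s,t}|\ell_t(s)|^{2j}.
\end{equation}
Finally, $(C_r)$ can be rewritten as
\begin{equation}\label{Cr}
\sum_{s\ne t}y_s|u_sR_{t,\nu-2}(s)|^r\lesssim y_t.
\end{equation}

\section{Geometry of the nodes}

We introduce the testing condition
\[
\int_\R X_t^r\,|\beta|^{\nu r}\,dx\lesssim y_t\qquad(t\in\T).\tag{$T_r$}
\]
\emph{In this section and the next we fix $r\ge2$ and assume $(C_2)$, $(T_2)$ and $(T_r)$.} In particular $\sum_{s\ne t}\tau_{s,t}\lesssim1$. The Cauchy-Schwarz inequality in \eqref{remainder} then gives
\begin{equation}\label{close}
|\beta^{-1}-\ell_t|\lesssim(D/D_t)^{1/2}\quad\text{in }\C^+.
\end{equation}
Since $u\ge1$ and $|\ell_t|\ge1$, we have $u\simeq|\ell_t|$ wherever $D\lesssim D_t$.

\begin{lemma}\label{geometry}
The following statements hold:
\begin{enumerate}
\item $u(w_t)\simeq1$;
\item $u(z_t)\simeq u_t$ and $D(z_t)\lesssim\mu_t/\rho_t$, and hence $\gamma(z_t)\lesssim1$;
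\item $\gamma_t\lesssim\gamma$ in $\C^+$;
\item For every interval $I$ and every $v>0$, the sum of $\mu_s$ over all $s\in I$ with $\rho_s\le|I|$ and $u_s\ge v$ is $\lesssim|I|v^{2-\nu}$;
\item $\sum_sy_s\delta_{w_s}$ and $\sum_sy_s\delta_{z_s}$ are Carleson measures.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1). Taking imaginary parts in \eqref{close} gives $D-D_t\lesssim(D/D_t)^{1/2}$. So $D\lesssim1$ and $u\simeq|\ell_t|$ wherever $D_t=1$. This applies at $w_t$, where $\ell_t=-2i$. It also applies at $t+i\mu_t$, and gives $u(t+i\mu_t)\simeq u_t$ and $D(t+i\mu_t)\lesssim1$.

Item (2). Let $z=t+iy$ with $\mu_t\le y\le\rho_t$. By \eqref{Xlow}, $X_t(x)\gtrsim y/|x-z|$ on $\R$. So $(T_2)$ and Lemma \ref{loewner} give $D(z)u(z)^{-2}\lesssim y_t/y$. Thus $|\beta'(z)|\lesssim y_t/y^2$, and
\[
|\beta(z_t)-\beta(t+i\mu_t)|\lesssim y_t/\mu_t=u_t^{-2}.
\]
This proves $u(z_t)\simeq u_t$ when $u_t$ exceeds a large constant. Otherwise $\rho_t\simeq\mu_t$ and Harnack's inequality applies. In both cases $D(z_t)\lesssim u_t^2y_t/\rho_t=\mu_t/\rho_t$.

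Item (3). Every $f\in K_\nu^2$ satisfies $|f(z)|^2\le\|f\|_2^2(1-|\Theta(z)|^{2\nu})/(4\pi y)$. For $f=\beta^\nu R_{t,\nu-1}$, this and $(T_2)$ give $D_t|\ell_t|^{2\nu-2}\lesssim Du^{2\nu-2}$. Take a weighted geometric mean of this inequality and $D_t\le D$.

Item (4). For $h=\rho_t$ and for $h=\mu_t$ we have
\[
\sum_{|s-t|\le3h}\mu_s\le10h\,D(t+ih)\lesssim\mu_t.
\]
Among the intervals $[s-\rho_s,s+\rho_s]$ of the nodes in question, Vitali's lemma selects disjoint ones whose triples cover these nodes. Their total length is at most $3|I|$, and their centers satisfy $\mu_t\le\rho_tv^{2-\nu}$. This proves the claim. The same argument with radii $\mu_s$ gives
\begin{equation}\label{growth}
\sum_{s\in I,\ \mu_s\le|I|}\mu_s\lesssim|I|.
\end{equation}

Item (5). Consider the nodes with $w_s\in I\times(0,|I|]$. They satisfy $|s-w_s|^2=\mu_sy_s\le\mu_s|I|$. If two of them have $\mu_s\ge\mu_t\ge|I|$, then $\mu_s\mu_t\lesssim(s-t)^2\le9\mu_s|I|$, so $\mu_t\lesssim|I|$. Hence, with at most one exception, they have $\mu_s\lesssim|I|$ and lie in a fixed dilate of $I$. Since $y_s\le\min\{\mu_s,|I|\}$, \eqref{growth} gives $\sum y_s\lesssim|I|$. For the second measure, note that $z_s\in I\times(0,|I|]$ implies $w_s\in3I\times(0,|I|]$.
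\end{proof}

Carleson's theorem for $\beta^\nu R_{t,\nu-1}$, with items (1) and (5) and $(T_r)$, yields
\begin{equation}\label{discrete}
\sum_sy_sX_t(w_s)^r\lesssim y_t.
\end{equation}
The next lemma shows that a large value of $\gamma$ is always caused by a single node.

\begin{lemma}\label{single}
There is a constant $L_0$ with the following property. If $\gamma(z)\ge L_0$, then some $t\in\T$ satisfies
\[
|z-t|<\rho_t,\qquad u(z)\simeq|\ell_t(z)|,\qquad\gamma(z)\simeq\gamma_t(z),
\]
and
\begin{equation}\label{kernel}
\frac{|z-\ov w_t|}{|x-z|}\lesssim X_t(x)\qquad(x\in I_t).
\end{equation}
\end{lemma}

\begin{proof}
Write $u=u(z)$ and $D=D(z)$, and let $\eta>0$. Split $D=\sum_sD_s(z)$ as $D'+D''+D'''$. Here $D'''$ contains the nodes with $|z-s|<\rho_s$. Of the remaining nodes, $D'$ contains those with $u_s\ge\eta u$ and $D''$ the others.

Lemma \ref{geometry}(4), applied to the nodes with $|z-s|\simeq2^ky$ for each $k\ge0$, gives $D'\lesssim(\eta u)^{2-\nu}$. In $D''$ we have $\mu_s\le\eta^2u^2y_s$ and $|w_s-\ov z|\le2|z-s|$. By Carleson's theorem for $\beta^\nu/(\,\cdot-\ov z)\in H^2$ and Lemma \ref{loewner},
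\[
D''\lesssim\eta^2u^2\sum_s\frac{y\,y_s}{|w_s-\ov z|^2}\lesssim\eta^2u^2\int|\beta|^{2\nu}dP_z\lesssim\eta^2(u^{2-\nu}+D).
\]
Fixing a small $\eta$, we obtain $D\le Cu^{2-\nu}+2D'''$. If $\gamma(z)\ge2C$, then $D\le4D'''$.

Let $t$ be a node of $D'''$ nearest to $z$. Every node $s$ of $D'''$ satisfies
\[
|z_t-s|\le2\rho_t+|z-s|\le3\rho_t|z-s|/|z-t|.
\]
Therefore $D'''\le9y\rho_t|z-t|^{-2}D(z_t)\lesssim D_t(z)$. So $D\simeq D_t(z)$, and the first three assertions follow from \eqref{close}. We take $L_0$ so large that $\gamma_t(z)\ge1$.

If $|x-z|\ge\frac12|z-\ov w_t|$, then \eqref{kernel} follows from \eqref{Xlow}. Assume the contrary, so that $|x-\ov w_t|\simeq|z-\ov w_t|$. If $|x-z|\le|z-t|$, then \eqref{X} and \eqref{gammat} give $X_t(x)\gtrsim X_t(z)\ge|z-\ov w_t|/y$, which suffices. If $|x-z|>|z-t|$, then $|x-t|\le2|x-z|\lesssim|x-\ov w_t|$. Since $|x-t|\le2\rho_t$, formula \eqref{X} gives $X_t(x)\gtrsim|x-\ov w_t|/|x-t|$, which again suffices.
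\end{proof}

Write $s\prec t$ if $\rho_s\le\rho_t$ and $I_s\cap I_t\ne\emptyset$. We allow $s=t$.

\begin{lemma}\label{pairs}
We have $\sum_{s\prec t}y_s\lesssim y_t$. Moreover, for each $t$, all but a bounded number of the nodes $s\prec t$ satisfy
\begin{equation}\label{flat}
X_t(x)\lesssim X_t(w_s)\qquad(x\in I_s).
\end{equation}
\end{lemma}

\begin{proof}
If $s\prec t$, then $|w_s-t|\le5\rho_t$, so $X_t(w_s)\gtrsim1$. The first claim follows from \eqref{discrete}.

Let $M$ be a large constant. If $s\prec t$ and $\rho_s>\rho_t/M$, then also $X_s(w_t)\gtrsim1$, so $y_t\lesssim y_s$ by \eqref{discrete}. By the first claim, the number of such $s$ is bounded.

Now let $s\prec t$ and $\rho_s\le\rho_t/M$. Then $\gamma(t+i\rho_s)\gtrsim\gamma_t(t+i\rho_s)\ge\rho_t/\rho_s\ge M$, while $\gamma(z_s)\lesssim1$. For large $M$, Harnack's inequality forces $|s-t|\ge4\rho_s$. So $|x-t|\simeq|w_s-t|\simeq|z_s-t|$ for $x\in I_s$. If $|w_s-\ov w_t|\ge\rho_s$, then $|x-\ov w_t|\le4|w_s-\ov w_t|$, and \eqref{flat} follows from \eqref{X}. Otherwise $|x-\ov w_t|\lesssim\rho_s\simeq|z_s-\ov w_t|$, and
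\[
X_t(x)\lesssim X_t(z_s)\simeq\gamma_t(z_s)\lesssim\gamma(z_s)\lesssim1\lesssim X_t(w_s).\qedhere
\]
\end{proof}

\section{An upper bound for interpolation series}\label{upper}

The testing conditions concern one node at a time. We show that they control arbitrary sums.

\begin{proposition}\label{bessel}
Assume $(C_2)$, $(T_2)$ and $(T_r)$. For finitely supported sequences $(a_t)$ the inequality
\begin{equation}\label{B}
\Big\|\beta^\nu\sum_ta_tR_{t,j}\Big\|_p\lesssim[a]_p
\end{equation}
holds if $p\in\{r,r'\}$ and $0\le j\le\nu-1$. It also holds if $r\le p<\nu r$ and $j=0$.
\end{proposition}

Let $d\omega=|\beta|^{\nu r}dx$. We treat the parts of $R_{t,j}$ on and off $I_t$ in two separate lemmas.

\begin{lemma}\label{near}
For $1<p<\infty$ and $a_t\ge0$ we have $\big\|\sum_ta_tX_t^{r/p}\one_{I_t}\big\|_{L^p(\omega)}\lesssim[a]_p$.
\end{lemma}

\begin{proof}
We may assume that the sum is finite. Given $x$, list its nodes $t$ with $x\in I_t$ in order of increasing $\rho_t$, breaking ties in a fixed way. Let $n_t(x)$ be the position of $t$ in this list. Since $\sum n^{-p'}<\infty$, H\"older's inequality gives
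\[
\Big(\sum_ta_tX_t^{r/p}\one_{I_t}\Big)^p\lesssim\sum_ta_t^pX_t^r\,n_t^p\,\one_{I_t}.
\]
So it is enough to show that $\int_{I_t}X_t^rn_t^k\,d\omega\lesssim y_t$ for an integer $k\ge p$. By Lemma \ref{pairs}, on $I_t$ we have
\[
n_t^k\lesssim1+\sum\one_{I_{s_1}\cap I_{s_k}},
\]
where the sum runs over the chains $s_k\prec\dots\prec s_1\prec t$ in which $s_1$ satisfies \eqref{flat}. The constant term contributes $\lesssim y_t$ by $(T_r)$. By $(T_r)$ and \eqref{Xlow} we have $\omega(I_s)\lesssim y_s$, so a chain contributes $\lesssim X_t(w_{s_1})^ry_{s_k}$. Sum over $s_k,\dots,s_2$ by Lemma \ref{pairs}, and then over $s_1$ by \eqref{discrete}.
\end{proof}

For bounded $g$ with compact support let
\[
\Psi(z)=\int_\R\frac{g(x)\,d\omega(x)}{x-z}.
\]
Since $|\beta|\le1$, the theorem of M.~Riesz and Lemma \ref{geometry}(5) give
\begin{equation}\label{riesz}
[\Psi(z_t)]_q\lesssim\|\Psi\|_q\lesssim\|g\|_{L^q(\omega)}\qquad(1<q<\infty).
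\end{equation}
The central step is to insert the unbounded factor $u_t^\nu$ on the left.

\begin{lemma}\label{far}
For $q\in\{r,r'\}$ we have $[u_t^\nu\Psi(z_t)]_q\lesssim\|g\|_{L^q(\omega)}$.
\end{lemma}

\begin{proof}
We may assume that $g\ge0$ and $\|g\|_{L^q(\omega)}=1$. Put
\[
a_t=u_t^\nu|\Psi(z_t)|,\qquad g_t=\frac1{y_t}\int_{I_t}X_t\,g\,d\omega.
\]
As $q'\le r$, we have $X_t\lesssim X_t^{r/q'}$ on $I_t$. So Lemma \ref{near} and duality give $[g_t]_q\lesssim1$.

Let $L$ be a large parameter. In this proof the constants in $\lesssim$ and $\simeq$ do not depend on $L$, and $C_L$ denotes constants that may. Fix a finite set $\T_0\subset\T$. Choose a half-open interval $Q_0$ that contains $\T_0$ and the support of $g$, with $|Q_0|\ge\rho_s$ for all $s\in\T_0$. No constant will depend on $\T_0$ or $Q_0$.

The letters $Q,Q'$ denote dyadic subintervals of $Q_0$, and $z_Q$ is the point at height $|Q|$ above the center of $Q$. Call $Q$ \emph{regular} if $\gamma(z_Q)\le L$. For $s\in\T_0$, let $Q_s\ni s$ be the dyadic interval with $\rho_s\le|Q_s|<2\rho_s$. By Lemma \ref{geometry}(2), $Q_s$ is regular when $L$ is large.

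\smallskip
{\it Step 1. A stopping time.}
Let $\Psi_Q$ be defined like $\Psi$, with $g\one_{3Q}$ in place of $g$. Then
\[
|\Psi_Q(z_Q)|\le e_Q:=\frac1{|Q|}\int_{3Q}g\,d\omega.
\]
Call $Q'\subset Q$ \emph{bad for $Q$} if
\[
|\Phi(z_{Q'})-\Phi(z_Q)|>C_0\im\Phi(z_Q)\quad\text{for }\Phi=-m\text{ or for }\Phi=\Psi_Q.
\]
The analytic functions in the disk with positive imaginary part and value $i$ at the origin form a bounded subset of $H^{1/2}$, so their nontangential maximal functions are bounded in $L^{1/2}$ (see \cite{Ga}). Hence there is an absolute $C_0$ for which the bad intervals cover at most half of $Q$.

Suppose that $Q'\subset Q$ is either not bad or a maximal bad interval. In the second case its dyadic parent is not bad, and we apply Harnack's inequality. In both cases
\begin{equation}\label{good}
|\Psi_Q(z_{Q'})|\lesssim e_Q,\qquad|m(z_{Q'})-m(z_Q)|\lesssim D(z_Q),\qquad\gamma(z_{Q'})\lesssim\gamma(z_Q).
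\end{equation}
The third bound follows from the second, since $D\le u$.

We define a family $\Sg$ of regular intervals. Its first generation consists of the maximal regular intervals in $Q_0$. The children of $Q\in\Sg$ are the maximal regular intervals contained in a maximal bad interval for $Q$. They cover at most half of $Q$, so $\sum_{Q\in\Sg}|Q|\delta_{z_Q}$ is a Carleson measure. Call a child \emph{ordinary} if it is itself a maximal bad interval. Every other member of $\Sg$ either equals $Q_0$ or has a dyadic parent that is not regular.

Let $s\in\T_0$. Among the members of $\Sg$ that contain $Q_s$, let $S_0$ be the smallest one that is not an ordinary child. Let $S_1\supset\dots\supset S_n$ be the smaller ones. Being regular, $Q_s$ lies in no interval that is bad for $S_n$. So \eqref{good} applies with $Q=S_k$ to every $Q'$ between $S_k$ and $S_{k+1}$, where $S_{n+1}:=Q_s$. Since $D\le\gamma$ and $u_s\simeq u(z_s)$, we get
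\begin{align}
\gamma(s+iy')&\lesssim L&&(\rho_s\le y'\le|S_0|),\label{path}\\
u_s&\lesssim u(z_{S_k})+L(n-k+1)&&(0\le k\le n).\label{drift}
\end{align}

If $Q'\supset Q_s$, then for all real $x$
\[
\bigg|\frac{\one_{\R\setminus3Q'}(x)}{x-z_s}-\frac1{x-z_{Q'}}\bigg|\lesssim\im\frac1{x-z_{Q'}}.
\]
Since $g\ge0$, this gives $|(\Psi-\Psi_{S_0})(z_s)|\lesssim|\Psi(z_{S_0})|$. With \eqref{good} it also gives $|(\Psi_{S_k}-\Psi_{S_{k+1}})(z_s)|\lesssim e_{S_k}$ for $k<n$. Moreover $|\Psi_{S_n}(z_s)|\lesssim e_{S_n}$ by \eqref{good}. Therefore
\begin{equation}\label{sparse}
|\Psi(z_s)|\lesssim|\Psi(z_{S_0})|+\sum_{k=0}^ne_{S_k},
\end{equation}
where the first term can be omitted if $S_0=Q_0$.

For $Q_s\subset Q\in\Sg$, let $n(s,Q)$ be the number of $Q'\in\Sg$ with $Q_s\subset Q'\subset Q$. Put
\[
b_Q=u(z_Q)^\nu e_Q+|\Psi(z_Q)|,\qquad b_s=\sum_{Q\in\Sg,\ Q\supset Q_s}n(s,Q)^\nu b_Q.
\]
By \eqref{drift}, \eqref{sparse} and Harnack's inequality,
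\begin{equation}\label{reduction}
a_s\lesssim L^\nu b_s+u(z)^\nu|\Psi(z)|,\qquad z=s+i|S_0|,
\end{equation}
where the last term can be omitted if $S_0=Q_0$.

\smallskip
{\it Step 2. The terms $b_s$.}
Let $\Lambda(Q)=|Q|\,u(z_Q)^{-\nu}$. Apply Carleson's theorem to $\beta^\nu/(\,\cdot-\ov z_Q)^2\in H^1$, and use Lemma \ref{geometry}(1),(5) and Lemma \ref{loewner}. For $Q\in\Sg$ this gives
\begin{equation}\label{packing}
\omega(3Q)+\sum_{Q_s\subset Q}y_s+\sum_{Q'\in\Sg,\ Q'\subset9Q}\Lambda(Q')\lesssim|Q|\int|\beta|^\nu dP_{z_Q}\lesssim L\Lambda(Q).
\end{equation}
Consider the map $g\mapsto\big(\Lambda(Q)^{-1}\int_{3Q}g\,d\omega\big)_{Q\in\Sg}$, with the measure $\omega$ on $\R$ and the weights $\Lambda(Q)$ on $\Sg$. By \eqref{packing} it is bounded on $L^\infty$. By \eqref{packing} and Vitali's lemma for the intervals $3Q$, it is of weak type $(1,1)$. The Marcinkiewicz theorem yields $\sum_Q\Lambda(Q)(u(z_Q)^\nu e_Q)^q\le C_L$. Since $\Lambda(Q)\le|Q|$, Carleson's theorem and \eqref{riesz} also give $\sum_Q\Lambda(Q)|\Psi(z_Q)|^q\lesssim1$. Hence $\sum_Q\Lambda(Q)b_Q^q\le C_L$.

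By H\"older's inequality, $b_s^q\lesssim\sum_Qn(s,Q)^kb_Q^q$ for an integer $k\ge(\nu+1)q$. The number $n(s,Q)^k$ is at most $k!$ times the number of chains $Q_s\subset Q^{(k)}\subset\dots\subset Q^{(1)}\subset Q$ with all $Q^{(i)}\in\Sg$. Repeated use of \eqref{packing} therefore gives $\sum_{Q_s\subset Q}y_sn(s,Q)^k\le C_L\Lambda(Q)$. We conclude that
\begin{equation}\label{bs}
\sum_{s\in\T_0}y_sb_s^q\le C_L.
\end{equation}

\smallskip
{\it Step 3. The last term in \eqref{reduction}.}
Let $S_0\ne Q_0$ and $y=|S_0|$, so that $z=s+iy$. The interval $S_0$ is regular and its dyadic parent is not, so $\gamma(z)\simeq L$. For large $L$, Lemma \ref{single} supplies a node $t=t(s)$, with $\gamma_t(z)\simeq L$. We claim that
\begin{equation}\label{dichotomy}
u(z)\lesssim L\qquad\text{or}\qquad X_t(z)\lesssim X_t(w_s).
\end{equation}

Let $y'=\max\{|s-t|,\rho_s\}$. If $y'\le y$, then $|s+iy'-t|\simeq y'$ and $|s+iy'-\ov w_t|\ge(y'/y)|z-\ov w_t|$. In that case \eqref{gammat}, Lemma \ref{geometry}(3) and \eqref{path} give
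\[
(y/y')\,\gamma_t(z)\lesssim\gamma_t(s+iy')\lesssim L.
\]
So in all cases $y'\ge cy$, with $0<c\le1$ independent of $L$. Since $\gamma(z_s)\lesssim1$ and $\gamma(z)\simeq L$, Harnack's inequality shows that $\rho_s\le cy/4$ for large $L$. It follows that $|s-t|\ge cy$ and $|w_s-t|\simeq|s-t|\simeq|z-t|$.

If $|s-\ov w_t|\ge cy/2$, then $|z-\ov w_t|\lesssim|w_s-\ov w_t|$, and the second alternative holds by \eqref{X}. Otherwise $|w_t-t|\simeq|z-t|$ and $|z-\ov w_t|\simeq y$. Then
\[
u(z)^{\nu-1}\simeq|\ell_t(z)|^{\nu-1}\simeq X_t(z)\simeq\gamma_t(z)\simeq L,
\]
and the first alternative holds. This proves \eqref{dichotomy}.

In the first alternative, \eqref{reduction} reduces to $a_s\lesssim L^\nu b_s$. Suppose that the second holds. Since $|z-t|<\rho_t$, the kernel $\one_{\R\setminus I_t}(x)/(x-z)$ differs from $1/(x-z_t)$ by $O(\im(x-z_t)^{-1})$. With \eqref{kernel} we get
\[
|\Psi(z)|\lesssim|\Psi(z_t)|+\int_{I_t}\frac{g\,d\omega}{|x-z|}\lesssim|\Psi(z_t)|+\frac{y_tg_t}{|z-\ov w_t|}.
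\]
By \eqref{X}, it follows that $u(z)^\nu|\Psi(z)|\lesssim|\ell_t(z)|^\nu|\Psi(z_t)|+X_t(z)g_t$.

Note that $X_t(z)\ge\gamma_t(z)\gtrsim L$. If $|z-t|\ge2|w_t-t|$, then
\[
|\ell_t(z)|^\nu\simeq u_t^\nu\lesssim L^{-1}u_t^\nu X_t(z).
\]
Otherwise $|z-\ov w_t|\le3y_tu_t$, and \eqref{X} gives
\[
|\ell_t(z)|^\nu\le3u_tX_t(z)\le3(L^{-1}u_t^\nu+L)X_t(z),
\]
where we used $\nu\ge2$. In the second alternative we have therefore proved
\begin{equation}\label{ancestor}
a_s\lesssim L^\nu b_s+X_t(w_s)\big(L^{-1}a_t+L|\Psi(z_t)|+g_t\big),\qquad X_t(w_s)\gtrsim1.
\end{equation}

\smallskip
{\it Step 4. Iteration.}
Let $\T_1$ be the set of nodes $t(s)$ that occur in \eqref{ancestor}. For these pairs $X_t(w_s)^q\lesssim X_t(w_s)^r$. So \eqref{ancestor}, \eqref{discrete}, \eqref{bs}, \eqref{riesz} and $[g_t]_q\lesssim1$ give
\[
[a\one_{\T_0}]_q\le C_L+C_1L^{-1}[a\one_{\T_1}]_q.
\]
Also $\#\T_1\le\#\T_0$, and $y_s\le C_2\,y_{t(s)}$ by \eqref{discrete}. The constants $C_1,C_2\ge1$ do not depend on $L$.

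Repeat the construction with $\T_1$ in place of $\T_0$, and so on, to obtain sets $\T_n$. The trivial bound $a_t\le y_t^{-1}\int g\,d\omega$ shows that $[a\one_{\T_n}]_q=O(C_2^n)$ as $n\to\infty$. If $L\ge2C_1C_2$, iteration gives $[a\one_{\T_0}]_q\le2C_L$. Since $\T_0$ was arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bessel}]
Let $R=\sum_ta_tR_{t,j}$, and fix an integer $N\ge\nu r$. By Lemma \ref{model}(1),
\[
\|\beta^\nu R\|_p\simeq\|\beta^NR\|_p\le\|R\|_{L^p(\omega)}.
\]

We claim that $|R_{t,j}|\lesssim X_t^{r/p}$ on $I_t$. For $p\le r$ this follows from \eqref{Xlow}. For $j=0$ and $p<\nu r$ it is enough to show $|R_{t,0}|^\nu\lesssim X_t$ on $I_t$. This is clear where $|R_{t,0}|\le2$. Elsewhere $|x-\ov w_t|\ge\frac12|w_t-t|$, and it follows from \eqref{X} and $\rho_t\ge|w_t-t|$. So Lemma \ref{near} bounds $\sum_ta_tR_{t,j}\one_{I_t}$.

For all real $x$ we have
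\[
R_{t,j}(x)\one_{\R\setminus I_t}(x)=y_tu_t(c_t-i)^j\Big(\frac1{x-z_t}+O\Big(\im\frac1{x-z_t}\Big)\Big).
\]
Hence $|\int_{\R\setminus I_t}R_{t,j}\,g\,d\omega|\lesssim y_tu_t^{j+1}|\Psi(z_t)|$ for $g\ge0$. By duality it remains to prove
\[
[u_t^{j+1}\Psi(z_t)]_{p'}\lesssim\|g\|_{L^{p'}(\omega)}.
\]
For $p\in\{r,r'\}$ this follows from Lemma \ref{far}. For $j=0$ and $r\le p<\nu r$, define $p_0\in[r,\infty)$ by $1/p=1/(\nu r)+(1-1/\nu)/p_0$. Apply Stein's interpolation theorem \cite[Chapter V]{SW} to the operators $g\mapsto(u_t^{\nu\zeta}\Psi(z_t))_t$. They are bounded with exponent $p_0'$ on $\re\zeta=0$ by \eqref{riesz}, and with exponent $r'$ on $\re\zeta=1$ by Lemma \ref{far}. At $\zeta=1/\nu$ we obtain the required estimate.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{main}}
Let $r=\max\{p,p'\}$. Clearly (2) implies (1). Statement (3) also implies (1), because $\Pi_tF$ has the same data as $F$ at $t$ and zero data at all other nodes. We show that $(C_2)$, $(T_2)$ and $(T_r)$ together imply (2) and (3). We then derive these three conditions from (4), and finally prove that (1) implies (4). Note that $(C_2)$ gives $|\ep_{t,k}|\lesssim1$ for $k\le\nu-2$.

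\smallskip
{\it Step 1.} Assume $(C_2)$, $(T_2)$ and $(T_r)$. Let $q\in\{r,r'\}$, $F\in\HH^q(E^\nu)$ and $f=F/E^\nu$. Write $\Pi_tF=B^\nu\sum_k\alpha_{t,k}R_{t,k}$, and put
\begin{equation}\label{data}
d_{t,j}=y_t^{-1}\Res_t(fR_{t,j})=u_t\sum_{k=0}^j\binom jk(c_t-i)^{j-k}\mu_t^k\frac{f^{(k)}(t)}{k!}.
\end{equation}
By Lemma \ref{model}(2) and Proposition \ref{bessel}, $|\sum_ty_ta_td_{t,j}|\lesssim\|f\|_q[a]_{q'}$ for finitely supported $a$. Hence $[d_{t,j}]_q\lesssim\|f\|_q$ for each $j$.

Since $\beta^\nu R_{t,j}$ is analytic at $t$, we have
\[
d_{t,j}=\sum_{k=0}^{\nu-1}\alpha_{t,k}\,y_t^{-1}\Res_t(\beta^\nu R_{t,j}R_{t,k}).
\]
Use $\zeta=1/\ell_t(z)$ as a local coordinate at $t$. Then $y_t^{-1}R_{t,j}R_{t,k}\,dz=\zeta^{-j-k-2}d\zeta$, and by \eqref{remainder}
\[
\beta^\nu=\zeta^\nu\Big(1+\sum_{n\ge1}\ep_{t,n}\zeta^{n+1}\Big)^{-\nu}.
\]
So the coefficient of $\alpha_{t,k}$ is $0$ if $j+k<\nu-1$ and $1$ if $j+k=\nu-1$. In the remaining cases it is a fixed polynomial in $\ep_{t,1},\dots,\ep_{t,\nu-2}$. Consequently $\max_j|d_{t,j}|\simeq\max_k|\alpha_{t,k}|$.

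Proposition \ref{bessel} now shows that $\sum_t\Pi_tF$ converges unconditionally in $\HH^q(E^\nu)$. Norm convergence implies locally uniform convergence, so the sum has the same data as $F$. By Lemma \ref{model}(3) it equals $F$, and therefore
\begin{equation}\label{coefficients}
\|f\|_q^q\simeq\sum_ty_t\sum_k|\alpha_{t,k}|^q\simeq\sum_ty_t\sum_j|d_{t,j}|^q.
\end{equation}
By the binomial theorem, replacing $c_t-i$ by $c_t$ in \eqref{data} multiplies the vector $(d_{t,j})_j$ by a fixed invertible matrix. Since $y_tu_t^q=\mu_tu_t^{q-2}$, we obtain \eqref{norm}. The same series converges for any data for which the right side of \eqref{norm} is finite, and its sum has those data. This proves the last assertion of the theorem.

\smallskip
{\it Step 2.} Assume (4). By \eqref{Cr} and H\"older's inequality, $(C_q)$ holds for $2\le q\le r$. Suppose that \eqref{B} is known for $j=0$ and one such exponent $q$. Then $\|\beta^\nu R_{t,0}\|_q^q\lesssim y_t$. By $(C_q)$ and Fatou's lemma, $\|\beta^\nu Z_{t,j}\|_q^q\lesssim y_t$ for $j\le\nu-2$. For these $j$, Lemma \ref{model}(1) gives
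\begin{equation}\label{shift}
\|\beta^{\nu-1}R_{t,j}\|_q\simeq\|\beta^\nu R_{t,j}\|_q.
\end{equation}
Induction on $j$ in \eqref{recursion} now yields $(T_q)$.

For $j=0$ and exponent $2$, inequality \eqref{B} holds by orthogonality. So $(T_2)$ holds. If $(T_q)$ holds for some $q\in[2,r]$, then Proposition \ref{bessel} gives \eqref{B} for $j=0$ and the exponent $\tilde q=\min\{3q/2,r\}$. Hence $(T_{\tilde q})$ holds. After finitely many steps we reach $(T_r)$, and Step 1 gives (2) and (3).

\smallskip
{\it Step 3.} Assume (1). By the uniform boundedness principle, the operators $\Pi_t$ are uniformly bounded on $\HH^p(E^\nu)$. By Lemma \ref{model}(2), the norm of $\Pi_t$ is comparable to the norm of the bilinear form $\Res_t(fg\beta^{-\nu})$ on $K_\nu^p\times K_\nu^{p'}$. This form is symmetric, so the $\Pi_t$ are uniformly bounded for the exponent $p'$ as well. Composing with the projection onto the model space and applying the Riesz-Thorin theorem, we get the same for the exponent $2$.

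Let $q\in\{2,r\}$, $j\le\nu-2$ and $F=EB^{\nu-1}R_{t,j}$. By \eqref{recursion} we have $F-\Pi_tF=B^\nu Z_{t,j}$. So \eqref{shift} and \eqref{recursion} give
\begin{align}
\|\beta^\nu Z_{t,j}\|_q&\lesssim\|\beta^\nu R_{t,j}\|_q,\label{nec1}\\
\|\beta^\nu R_{t,j+1}\|_q&\lesssim\Big(1+\sum_{k=1}^j|\ep_{t,k}|\Big)\|\beta^\nu R_{t,j}\|_q.\label{nec2}
\end{align}

Take first $q=2$, and suppose that $\|\beta^\nu R_{t,j}\|_2^2\lesssim y_t$, which is true for $j=0$. By \eqref{nec1}, Lemma \ref{model}(1) and \eqref{Znorm},
\[
\sum_{s\ne t}\tau_{s,t}|\ell_t(s)|^{2j}\lesssim1.
\]
This bounds $\ep_{t,k}$ for $k\le j$, and \eqref{nec2} carries the assumption over to $j+1$. By induction $(C_2)$ and $(T_2)$ hold.

Now let $N_q=\|\beta R_{t,0}\|_q$ for $1<q<\infty$. By \eqref{nec2}, condition $(T_r)$ will follow from $N_r\lesssim y_t^{1/r}$. For $f\in K_1^r$ we have $\Pi_t(EB^{\nu-1}f)=u_tf(t)B^\nu R_{t,0}$. Hence $u_t|f(t)|N_r\lesssim\|f\|_r$. By Lemma \ref{model}(2) with $n=1$, the supremum of $y_tu_t|f(t)|$ over the unit ball of $K_1^r$ is comparable to $N_{r'}$. Therefore $N_rN_{r'}\lesssim y_t$.

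Lemma \ref{geometry} is available, since $(C_2)$ and $(T_2)$ hold. Its first item and the pointwise estimate in $H^{r'}$ give
\[
N_{r'}\gtrsim y_t^{1/r'}|\beta(w_t)R_{t,0}(w_t)|\simeq y_t^{1/r'}.
\]
Thus $N_r\lesssim y_t^{1/r}$, and $(T_r)$ holds.

We may now use Step 1. Apply \eqref{coefficients} with $q=r$ to the function $B^\nu Z_{t,\nu-2}$, whose coefficients at $s\ne t$ are $\alpha_{s,0}=u_sR_{t,\nu-2}(s)$. By \eqref{nec1} and $(T_r)$,
\[
\sum_{s\ne t}y_s|u_sR_{t,\nu-2}(s)|^r\lesssim\|\beta^\nu Z_{t,\nu-2}\|_r^r\lesssim y_t.
\]
This is \eqref{Cr}, so (4) holds. \qed

\subsection{Proof of Theorem \ref{second}}
We saw in Section \ref{dB} that $B\notin\HH^2(E)$ is necessary, so we assume it. Let
\[
v_t=\Big(\frac{F^{(k)}(t)}{k!\,E(t)^\nu}\Big)_{0\le k<\nu},\qquad\kappa_t=\frac{c_t-i}{\mu_t}.
\]
The right side of \eqref{sampling} is comparable to $\sum_t\mu_t|v_t|^p$. By \eqref{data}, the right side of \eqref{norm} is comparable to $\sum_t\mu_t|M_tv_t|^p$. Here $M_t$ is the lower triangular matrix whose $(j,k)$ entry is the coefficient of $x^{j-k}$ in
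\[
u_t^{1-2/p}\mu_t^j\,(1+\kappa_tx)^j\Big(\frac{E(t)}{E(t+x)}\Big)^\nu.
\]
Like \eqref{norm}, relation \eqref{sampling} implies statement (1) of Theorem \ref{main}. On the range of $\Pi_t$ the vector $v_t$ is arbitrary and all other data vanish. Hence \eqref{sampling} holds if and only if statement (4) holds and the matrices $M_t$ and $M_t^{-1}$ are uniformly bounded.

The condition on the matrices says that the diagonal entries are $\simeq1$ and the other entries are bounded. The diagonal entries are $\simeq1$ exactly when $\mu_t\simeq1$ and $u_t^{1-2/p}\simeq1$. Given this, the entries just below the diagonal are bounded exactly when
\[
j\kappa_t-\nu E'(t)/E(t)=O(1)\qquad(1\le j\le\nu-1).
\]
If $\nu=p=2$, there are no further conditions. Since $E'/E=A'/A-i\p'$ on $\T$, the last display then says that $\p''/\p'+4A'/A$ is bounded on $\T$. If $p\ne2$ or $\nu\ge3$, these conditions force $c_t$, or equivalently $\p''(t)$, to be bounded. Once $c_t$ is bounded, all entries are bounded exactly when $E^{(k)}(t)/E(t)$ is bounded for $k\le\nu-1$.

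Finally, suppose that $\mu_t\simeq1$, and that either $c_t$ is bounded or $\nu=p=2$. Then statement (4) is equivalent to the uniform separation of $\T$. This proves the criterion. Unconditional convergence of the double series follows from Theorem \ref{main} and from \eqref{sampling} applied to its finite partial sums. \qed

\end{document}
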